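\documentclass[pre,eqsecnum,preprint,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\HNC}{\mathrm{HNC}}

\begin{document}
\title{The energy of the weakly coupled one component plasma: orders $\Gamma^{6}$ and $\Gamma^{15/2}$, and the error of the hypernetted chain equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low coupling expansion of the excess energy $u$ of the one component plasma is corrected and extended. The coefficient of $\Gamma^6$ in $\beta u$ is $18.149$, and not $0.0676$ as currently used; this settles a question raised by Caillol and Gilles. At the next order, $\Gamma^{15/2}$, both logarithmic coefficients are obtained in closed form. The constant term is obtained up to one bridge contribution, which is not evaluated. The hypernetted chain (HNC) equation, on which the reference equation of state relies for $\Gamma\le0.5$, is shown to overestimate $\beta u/\Gamma$ by $0.021178\,\Gamma^{7/2}-0.4044\,\Gamma^5-3.4737\,\Gamma^{13/2}\ln\Gamma+O(\Gamma^{13/2})$. The estimated precision of the new expansion is $10^{-7}$ for $\Gamma\le0.05$. A resummation without adjustable parameter gives an approximate equation of state for $0\le\Gamma\le1$. It indicates that HNC is accurate to $10^{-5}$ only for $\Gamma\lesssim0.14$.
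\end{abstract}
\maketitle

\section{Introduction}

This paper determines the energy of the classical one component plasma (OCP) at low coupling more precisely than the available expansions and fits. The OCP is a fluid of point charges $e$, of density $n$, in a uniform neutralizing background. Its reduced excess energy per particle $\beta u$ depends only on $\Gamma=\beta e^2/a$, where $4\pi na^3/3=1$. The pressure follows from $\beta P/n=1+\beta u/3$.

For small $\Gamma$,
\begin{align}
\beta u={}&p_0\Gamma^{3/2}+(p_1\ln\Gamma+p_2)\Gamma^3+(p_3\ln\Gamma+p_4)\Gamma^{9/2}
+(p_5\ln^2\Gamma+p_6\ln\Gamma+p_7)\Gamma^6\nonumber\\
&+(p_8\ln^2\Gamma+p_9\ln\Gamma+p_{10})\Gamma^{15/2}+O(\Gamma^9\ln^3\Gamma).\label{series}
\end{align}
The first term is that of Debye and H\"uckel. The next three orders were computed by Abe \cite{Abe}, Cohen and Murphy \cite{CM}, and Ortner \cite{Ortner} respectively. Brown and Yaffe \cite{BY} found the leading logarithms of the higher orders for quantum plasmas, including the counterpart of $p_8$.

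Caillol and Gilles \cite{CG} built the reference equation of state for $0\le\Gamma\le1$, with a stated precision of $10^{-5}$. They used the HNC equation for $\Gamma\le0.5$ and Monte Carlo (MC) data for $\Gamma\ge0.4$. They noticed that the $\Gamma^6$ terms, with $p_5=-81/16$, $p_6=-2.0959$ and $p_7=0.0676$, brought no improvement, and suspected one of these numbers. Demyanov and Levashov \cite{DL} later simulated up to $10^6$ particles. They have no MC point between $\Gamma=0.1$ and $1$, and they still use these coefficients as a benchmark.

We confirm $p_5$ and $p_6$ and obtain
\begin{equation}
p_7=18.149,\qquad p_8=-\frac{5535\sqrt3}{256},\qquad p_9=49.1244,\qquad p_{10}=72.56-116.9\,b.\label{main}
\end{equation}
The constant $b$ is defined in Eq.~(\ref{bridge}) and is not evaluated here. We also obtain the first three terms of the difference between the HNC energy and the exact one.

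The derivation has the same status as those of Refs.~\cite{Abe,CM,Ortner}: it evaluates the cluster series order by order and makes no claim about convergence. The quadratures were done by hand, and all numerical HNC and MC data are quoted from Refs.~\cite{CG,DL}.

Section~\ref{methods} sets up the expansion and Section~\ref{coef} evaluates the coefficients. Section~\ref{data} compares them with the published data and proposes a resummation. Section~\ref{concl} lists the ranges of validity.

\section{Low $\Gamma$ expansion method}\label{methods}

\subsection{Cluster expansion}

Lengths are measured in Debye lengths. With $\e=\sqrt3\,\Gamma^{3/2}$, the density is $n=1/(4\pi\e)$ and the screened potential is $q=\e y$, where $y=e^{-r}/r$. Let $\phi=-\beta f$, with $f$ the excess free energy per particle, so that
\begin{equation}
\beta u=-\tfrac32\,\e\,d\phi/d\e.\label{uphi}
\end{equation}
With $C_E$ Euler's constant, we write
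\begin{gather*}
c_0=2C_E-\tfrac{17}6,\qquad L=\ln\e+c_0=\tfrac32\ln\Gamma-1.129596,\\
\int_r=\int_0^\infty r^2dr,\qquad \int_k=\frac2\pi\int_0^\infty k^2dk,\qquad \hat g(k)=\int_r g(r)\frac{\sin kr}{kr}.
\end{gather*}
Then $\int_r g_1g_2=\int_k\hat g_1\hat g_2$. We also need
\[
G=\hat y=\frac1{1+k^2},\qquad S=1-G,\qquad \sigma=S^2-1,\qquad A=\widehat{y^2}=\frac1k\arctan\frac k2 .
\]

In the cluster expansion \cite{Abe,Ortner}, $\phi-\e/3$ is the sum of all connected multigraphs without articulation point whose vertices have degree at least three. A graph with $V$ vertices, $E$ lines and symmetry number $s$ contributes $(-1)^E\e^{E-V+1}I/s$. Here $I$ is the product of the $E$ functions $y$, integrated over $V-1$ vertices with the measure $d^3r/4\pi$. Parallel lines are summed before integrating, which removes the short distance divergences and produces the logarithms.

We write $\phi=\phi_\HNC+\phi_B$, where $\phi_B$ collects the bridge graphs omitted by HNC.

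\subsection{HNC graphs}

Let $e_3(x)=e^x-1-x-x^2/2$. In screened variables, the HNC free energy of Morita and Hiroike \cite{MH} is the stationary value, over two functions $\tau$ and $c_s$, of
\begin{equation}
\frac\e3+\frac1{2\e}\int_r\left[e_3(\tau-q)-\tau c_s\right]+R[\hat c_s/\e],\label{func}
\end{equation}
where
\begin{equation}
R[\omega]=-\frac\e2\int_k\left[\ln(1-S\omega)+S\omega+\frac{\omega^2}2\right]
=\e\int_k\left[\frac{\sigma\omega^2}4+\frac{S^3\omega^3}6+\frac{S^4\omega^4}8+\dots\right].\label{ring}
\end{equation}
Indeed, with $h=c_s+\tau-q$, the stationarity conditions are
\begin{equation}
1+h=e^{\tau-q},\qquad 1+\hat h/\e=\frac{S}{1-S\hat c_s/\e}.\label{hnc}
\end{equation}
These are the HNC closure and the Ornstein--Zernike relation for the direct correlation function $c_s-\e/r$. A variation $\delta v$ of the bare potential changes the stationary value by $-(n/2)\int h\,\beta\delta v\,d^3r$. Hence Eq.~(\ref{uphi}) gives the HNC energy computed in Ref.~\cite{CG}.

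From now on $w=e^{-q}-1+q$ and $\omega=\hat w/\e$. Put $c_s=w+\chi$ and use
\[
e_3(\tau-q)=e_3(-q)+w\tau+U(\tau),\qquad U(\tau)=\tfrac12(e^{-q}-1)\tau^2+\tfrac16e^{-q}\tau^3+\dots
\]
The term of $R$ linear in $\chi$ is $\int_r\tau_0\chi/2\e$, with $\hat\tau_0=\e(\sigma\omega+S^3\omega^2+\dots)=O(\e^2)$. Stationarity gives $\chi=U'(\tau)$, which is of order $\e^3$, and $\tau-\tau_0$ is of the same order. Therefore, up to terms of order $\e^6$ times logarithms,
\begin{equation}
\phi_\HNC=\frac\e3+\frac1{2\e}\int_re_3(-q)+R[\omega]+Q,\qquad
Q=\frac1{2\e}\int_rU(\tau_0)+\frac1{4\e}\int_k\sigma\hat\chi^2.\label{split}
\end{equation}

The second term is Abe's integral. We expand it by the usual Mellin method, $\Gamma(\cdot)$ denoting Euler's function. For $2<\mathrm{Re}\,s<3$,
\begin{align}
\frac1{2\e}\int_re_3(-q)={}&\frac12\int\frac{ds}{2\pi i}\,\Gamma(-s)\Gamma(3-s)\,s^{s-3}\e^{s-1}\nonumber\\
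={}&\frac{\e^2}{12}(L+\ln3+1)+\frac{\e^3}{12}(L+\ln4)\nonumber\\
&+\frac{5\e^4}{96}\Big(L+\ln5-\frac{11}{20}\Big)+\frac{\e^5}{40}\Big(L+\ln6-\frac{19}{20}\Big)+\dots\label{abe}
\end{align}
The terms come from the double poles at $s=3,\dots,6$. The first three agree with Ref.~\cite{Ortner}.

\subsection{Matching of the two length scales}

In the same way, for $1<\mathrm{Re}\,s<2$,
\[
\omega(k)=\int\frac{ds}{2\pi i}\,\Gamma(-s)\Gamma(2-s)\,\e^{s-1}\,\frac{\im(s-ik)^{s-2}}k .
\]
At fixed $k$, the poles at $s=2,3,4$ give the outer expansion
\begin{gather}
\omega=\frac\e2A+\frac{\e^2}6(L+D_3)+\frac{\e^3}6(L+D_4)+\dots,\label{outer}\\
D_3=\tfrac12\ln(9+k^2)+\frac3k\arctan\frac k3,\qquad
D_4=\tfrac12\ln(16+k^2)+\frac{16-k^2}{8k}\arctan\frac k4-\frac12 .\nonumber
\end{gather}

At short distance, $w(\e r)=w_0+\e(w_0-1/r)+O(\e^2)$, with $w_0=e^{-1/r}-1+1/r$. At fixed $x=\e k$ this gives the inner expansion
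\begin{gather}
\omega=\e^2W+\e^3(W-x^{-2})+\dots,\label{inner}\\
W(x)=\int\frac{ds}{2\pi i}\,M(s)\,x^{s-3},\qquad M(s)=\Gamma(-s)\Gamma(2-s)\sin\frac{\pi s}2 .\nonumber
\end{gather}
Summing the residues, with $\psi$ the digamma function and $\xi=\ln x+c_0$,
\begin{equation}
xW=\im\sum_{j\ge0}\frac{\psi(j+1)+\psi(j+3)-\ln(-ix)}{j!\,(j+2)!}\,(-ix)^j
=\frac\pi4+\frac{x\xi}6-\frac{\pi x^2}{96}+\dots\label{W}
\end{equation}

We cut the integral (\ref{ring}) at $k=\Lambda$, with $1\ll\Lambda\ll1/\e$, and use (\ref{outer}) below the cut and (\ref{inner}) above it. Each piece is a constant plus terms $\Lambda^i\ln^j\Lambda$, and the latter cancel in the sum. Every divergent integral below therefore stands for its $\Lambda$-independent term, or finite part.

Above the cut, $S=1$ and $\sigma=-2/k^2$ up to relative corrections of order $\e^2$, and the $\omega^4$ term is of order $\e^6$. Define
\[
(\mathcal H_1,\mathcal H_2,\mathcal H_3)=\frac2\pi\int_{\e\Lambda}^\infty dx\;\big(x^{-2}W,\;W^2,\;x^2W^3\big).
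\]
Collecting powers of $\e$ gives
\begin{align}
R[\omega]={}&\frac{\e^3}{16}\int_k\sigma A^2
+\e^4\int_k\left[\frac{\sigma A(L+D_3)}{24}+\frac{S^3A^3}{48}\right]\nonumber\\
&+\e^5\int_k\left[\frac{\sigma(L+D_3)^2}{144}+\frac{\sigma A(L+D_4)}{24}+\frac{S^3A^2(L+D_3)}{48}+\frac{S^4A^4}{128}\right]\nonumber\\
&+(\e^4+3\e^5)\left(\frac{\mathcal H_3}6-\frac{\mathcal H_2}2\right)+\e^5\mathcal H_1+\dots\label{R}
\end{align}

No matching is needed in $Q$. For $r\lesssim\e$ one has $\tau_0=O(\e^2L)$, so this region contributes only $O(\e^6L^2)$. Outside it, $\tau_0=\e^2\tau_2+\e^3\tau_3+\dots$ and $\hat\chi=\e^3\Psi+\dots$, where
\[
\hat\tau_2=\tfrac12\sigma A,\qquad \hat\tau_3=\tfrac16\sigma(L+D_3)+\tfrac14S^3A^2,\qquad \Psi=-\widehat{y\tau_2}.
\]
The cross term in $\tau_0^2$ gives $-\frac12\int_ry\tau_2\tau_3=\frac12\int_k\Psi\hat\tau_3$. Hence
\begin{gather}
Q=-\frac{\e^4}4\int_ry\tau_2^2+\e^5\left[\frac18\int_ry^2\tau_2^2+\frac1{12}\int_r\tau_2^3+\frac L{12}\int_k\sigma\Psi+Z\right]+\dots,\label{Q}\\
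Z=\int_k\Psi\left[\sigma\Big(\frac{D_3}{12}+\frac\Psi4\Big)+\frac{S^3A^2}8\right].\nonumber
\end{gather}

\section{Calculation of the coefficients}\label{coef}

\subsection{Inner integrals}

At the lower limit of the $\mathcal H_i$ one has $\xi=L+\ln\Lambda$. The terms in $1/x$ of the integrands, read from Eq.~(\ref{W}), thus give
\begin{equation}
\mathcal H_1=H_1+\frac L{48},\qquad \mathcal H_2=H_2-\frac{L^2}{12},\qquad \mathcal H_3=H_3-\frac{\pi^2L}{32}.\label{H}
\end{equation}
To obtain $H_i$, insert a factor $e^{\eta\xi}$, integrate over $(0,\infty)$, continue analytically to $\eta=0$, and keep the constant term of the Laurent series.

The first integral is $(2/\pi)e^{c_0\eta}M(4-\eta)$, whence $H_1=-1/64$.

For the second, write $W=\pi/4x+W_1$. The pure power has no finite part. The cross term is
\[
e^{c_0\eta}M(3-\eta)=-\frac16\left(\frac1{\eta^2}+\frac{\pi^2}{24}+\frac{85}{72}\right)+O(\eta).
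\]
Parseval's formula on $\mathrm{Re}\,s=5/2$, followed by partial fractions, gives
\[
\frac2\pi\int_0^\infty W_1^2\,dx=\frac12\int_{-\infty}^{\infty}\frac{dt}{\cosh(\pi t)\,(t^2+\frac14)^2(t^2+\frac94)(t^2+\frac{25}4)}
=\frac{\pi^2}{72}+\frac{8\ln2}{45}+\frac{31}{720}.
\]
Thus $H_2=\pi^2/144+(8/45)\ln2-83/540=0.038061$.

For $H_3$ we use the trapezoidal rule in $\ln x$, on the points $x=2^j$. The integrand is analytic for $|\im\ln x|<\pi/2$, so the error is governed by $\exp(-\pi^2/\ln2)\simeq7\times10^{-7}$. From Eq.~(\ref{W}), the sum of $(xW)^3$ over $j\ge-6$ is $2.292936$. The sum of $(xW)^3-(\pi/4)^3$ over $j\le-7$ is $-0.034575$. Therefore
\[
H_3=\frac2\pi\left[2.258361\ln2+\Big(\frac\pi4\Big)^3\Big(c_0-\frac{13}2\ln2\Big)\right]=-0.910862 .
\]

\subsection{Outer integrals}

Let $G_m=1/(k^2+m^2)$. Contour integration gives the finite parts
\begin{gather*}
\int_kG_m=-m,\qquad \int_kG_mA=-\ln(2+m),\\
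\int_kG_mD_3=3-(3+m)\ln(3+m),\qquad \int_kA^2=8\ln2-4 .
\end{gather*}
Setting $k=m\tan\theta$ and expanding $\arctan(k/2)$ in a Fourier series gives
\[
\int_kG_mA^2=\frac1m\left[\frac{\pi^2}{12}+\Li\Big(\frac{m-2}{m+2}\Big)\right].
\]
Its value at $m=1$ is $J=\pi^2/12+\Li(-1/3)=0.5134339$. Higher powers of $G$ follow by differentiating in $m$. Since $G^2$ is the transform of $e^{-r}/2$, we also have
\[
\int_kG\Psi=-\frac12\int_k\sigma A^2,\qquad \int_kG^2\Psi=-\frac14\int_k\sigma AG_2 .
\]
These formulas give the exact entries of Table~\ref{ints}, which include every integral multiplying $L$.

For the other entries we need $\tau_2$ and $\Psi$. The first is the known second order correction to the potential of mean force (see Refs.~\cite{OR,CM}). Using $A=\int_2^\infty G_m\,dm$, and with $E_1$ the exponential integral,
\[
-r\tau_2=\frac{3-r}8\,e^{-r}[\ln3-E_1(r)]+\frac{3+r}8\,e^rE_1(3r)+\frac{e^{-r}-e^{-2r}}6 .
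\]
A Laplace transform then gives, with $z=3-ik$,
\[
k\Psi=\im\left\{\frac38\left[\ln\frac z3\,\ln\frac{z-1}{z-3}+\Li\Big(\frac3z\Big)-\Li\Big(\frac1z\Big)\right]
+\frac{(z-2)\ln(z/3)}{4(z-1)(z-3)}+\frac16\ln\frac z{z-1}\right\}.
\]
All remaining integrals are thus one-dimensional, with explicit integrands. We evaluated them by the same trapezoidal rule. The tails were summed as geometric series from the asymptotic form of the integrands, which also yields the finite parts. As a control, this rule reproduces the exact values of $H_2$, $\int_kS^3A^2$ and $\int_k\sigma\Psi$ to better than $10^{-5}$.

\begin{table}
\caption{\label{ints}Integrals entering Eqs.~(\ref{R}) and (\ref{Q}), with $\lambda=\ln(4/3)$.}
\begin{tabular}{|l|l||l|r|}
\hline
$\int_k\sigma$ & $5/2$ & $\int_ry\tau_2^2$ & $0.089504$\\
$\int_k\sigma A$ & $\frac16+2\ln3$ & $\int_ry^2\tau_2^2$ & $0.9457$\\
$\int_k\sigma D_3$ & $17\ln2-\frac{11}2$ & $\int_r\tau_2^3$ & $-0.0223$\\
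$\int_k\sigma A^2$ & $-\frac32J-\frac23\lambda$ & $\int_k\sigma D_3^2$ & $7.7803$\\
$\int_kS^3A^2$ & $8\ln2-\frac{71}{18}-\frac{15}8J-\frac{29}{18}\lambda$ & $\int_k\sigma AD_4$ & $-0.0539$\\
$\int_k\sigma\Psi$ & $-\frac32J-\frac{17}{36}\lambda-\frac1{72}$ & $\int_kS^3A^2D_3$ & $-12.898$\\
$\int_k\sigma AD_3$ & $-0.59950$ & $\int_kS^4A^4$ & $0.5954$\\
$\int_kS^3A^3$ & $-5.18375$ & $Z$ & $-0.14932$\\
\hline
\end{tabular}
\end{table}

Adding Eqs.~(\ref{abe}), (\ref{R}) and (\ref{Q}), we obtain the HNC free energy completely through order $\e^5$:
\begin{align}
\phi_\HNC={}&\frac\e3+\frac{\e^2}{12}(L+\ln3+1)+\e^3\left(\frac{L+\ln4}{12}-\frac{3J}{32}-\frac1{24}\ln\frac43\right)\nonumber\\
&+\e^4\left(\frac{L^2}{24}+a_4L-0.271012\right)+\e^5\left(\frac{41L^2}{288}+a_5L-0.75234\right)+\dots,\label{phihnc}
\end{align}
where
\begin{align*}
a_4&=\frac{17}{288}+\frac{\ln3}{12}-\frac{\pi^2}{192}=0.0991746,\\
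a_5&=-\frac{77}{720}+\frac{37\ln2}{144}+\frac{5\ln3}{32}-\frac{\pi^2}{64}-\frac{21J}{128}=0.0043662 .
\end{align*}

\subsection{Bridge graphs}

The exact $\phi$ is the stationary value of the HNC functional of $h$ plus the sum $\mathcal E[h]$ of all three-connected simple graphs with $h$ bonds \cite{MH}. By stationarity, $\phi_B$ equals $\mathcal E[h_\HNC]$ plus terms at least quadratic in the bridge function. The latter start at order $\e^5$, with a convergent integral. From Eqs.~(\ref{hnc}) and (\ref{outer}),
\begin{equation}
\hat h_\HNC=-\e G+\tfrac12\e^2S^2A+\e^3\left(\tfrac16S^2L+\text{terms free of }L\right)+\dots\label{h}
\end{equation}

Four graphs of $\mathcal E$ start below order $\e^5$. The tetrahedron, with symmetry number 24, starts at order $\e^3$. The wheel with four spokes, the triangular prism and the graph $K_{3,3}$, with symmetry numbers 8, 12 and 72, start at order $\e^4$.

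With $y$ bonds these are massive vacuum integrals of three-dimensional field theory. Broadhurst \cite{Broad} proved that the tetrahedron is
\[
T=\frac{\mathrm{Cl}_2(4\alpha)-\mathrm{Cl}_2(2\alpha)}{\sqrt2}=0.02173758,\qquad \alpha=\arcsin\tfrac13,
\]
where $\mathrm{Cl}_2$ is Clausen's function. Schr\"oder and Vuorinen \cite{SV}, whose measure is four times ours for each loop, computed the other three:
\[
256\,I_{\rm wheel}=1.27227,\qquad 256\,I_{\rm prism}=0.234,\qquad 256\,I_{3,3}=0.196 .
\]
The last two contribute only $0.005$ to $p_7$.

Let $B(r)$ be the tetrahedron with one bond removed and its two ends held at distance $r$. Adding $\delta h$ to the bonds $-\e y$ changes $\phi_B$, to first order, by $-(\e^2/4)\int_k\hat B\,\delta\hat h$. Since $\hat B=O(k^{-4}\ln k)$, we may insert Eq.~(\ref{h}) here; the region $k\sim1/\e$ enters only at order $\e^6$.

Every other term of order $\e^5$ has bonds no more singular than $r^{-2}$. It has at most five factors $1/r$ among any three points and at most eight among any four, so it converges. The only logarithm is therefore the one displayed in Eq.~(\ref{h}), and
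\begin{gather}
\phi_B=\frac T{24}\e^3+b_4\e^4+(b_5L+b)\e^5+\dots,\label{bridge}\\
b_4=-\frac K8+\frac{I_{\rm wheel}}8-\frac{I_{\rm prism}}{12}-\frac{I_{3,3}}{72},\qquad
K=\int_k\hat BS^2A,\qquad b_5=-\frac1{24}\int_k\hat BS^2 .\nonumber
\end{gather}
The constant $b$ is the sum of the $L$-independent terms of order $\e^5$.

Merging the two ends of $B$ gives $\int_k\hat B=B(0)=J$. By definition, $\int_k\hat BG=T$. The tetrahedron is homogeneous of degree $-3$ in the screening constants of its six equivalent lines, so $\int_k\hat BG^2=T/4$. Hence
\[
b_5=-\frac J{24}+\frac{7T}{96}=-0.0198080 .
\]

To find $K$, let $T(m)=\int_k\hat BG_m$. Writing $A=\int_2^\infty G_m\,dm$ and decomposing $S^2G_m$ in partial fractions gives
\begin{equation}
K=\int_2^\infty\frac{m^4\,T(m)}{(m^2-1)^2}\,dm-\left(\frac58\ln3+\frac13\right)T.\label{K}
\end{equation}
In the notation of Ref.~\cite{Broad}, $T(m)=C(m,1)/8$. With $\nu=\sqrt{m^2-3}$, the differential equation established there reads
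\[
\nu\frac d{dm}\big[m\nu\,T(m)\big]=2\rho(m),\qquad
\rho=\ln\frac{m+2}{m+3}+\frac1{m+2}\ln\frac{m+3}3+\frac2{m^2-4}\ln\frac{m+2}4 .
\]
The product $m\nu T(m)$ vanishes at $m=\sqrt3$. Setting $m=\sqrt3\cosh v$ and integrating by parts turns the integral in Eq.~(\ref{K}) into
\begin{gather*}
2\int_0^\infty\rho(\sqrt3\cosh v)\,F\big(\max(1,\sqrt3\sinh v)\big)\,dv=0.086352,\\
F(\nu)=\frac5{4\sqrt2}\arctan\frac{\sqrt2}\nu-\frac\nu{4(\nu^2+2)} .
\end{gather*}
Thus $K=0.064180$ and $b_4=-0.007488$.

There is an independent check on the total coefficient $a_5+b_5$ of $\e^5L$. The logarithm of a triple bond acts as a contact interaction. It contributes $\e^2L/12$ times the cavity function at $r=0$, which equals $\exp\beta(2\mu_1-\mu_2)$, where $\mu_j$ is the excess chemical potential of a test charge $je$ \cite{HP}.

At order $\e^3$, the numbers $J$ and $T$ occur in $\phi$ through the three-point graph, as $-J/8$, and through the four-point graphs, as $J/32+T/24$. These enter $-\beta\mu_j$ with the factors $j^4+2j^3-j^2/2$ and $4j^3-3j^2/2$ respectively. They should therefore appear in $a_5+b_5$ as
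\[
\frac1{12}\left[-\frac{25J}8+21\Big(\frac J{32}+\frac T{24}\Big)\right]=-\frac{79J}{384}+\frac{7T}{96}.
\]
This is what we found, since $21/128+1/24=79/384$.

\subsection{Results for the energy}

By Eq.~(\ref{uphi}), a term $\e^j\phi_j(L)$ of $\phi$ contributes $-\frac32\e^j(j\phi_j+\phi_j')$ to $\beta u$. Adding Eqs.~(\ref{phihnc}) and (\ref{bridge}), we recover the known values
\begin{gather*}
p_0=-\tfrac{\sqrt3}2,\qquad p_1=-\tfrac98,\qquad p_2=1-\tfrac98\ln3-\tfrac32C_E,\qquad p_3=-\tfrac{27\sqrt3}{16},\\
p_4=0.23491,\qquad p_5=-\tfrac{81}{16},\qquad p_6=-2.09587,
\end{gather*}
where $p_4$ is usually quoted as $0.2350$. The remaining coefficients are those announced in Eq.~(\ref{main}). We have not located the step that led to the former value of $p_7$.

Equation~(\ref{bridge}) alone gives the error of HNC:
\begin{equation}
\Delta\equiv\frac{\beta u_\HNC-\beta u}\Gamma
=\frac{9\sqrt3}{16}T\,\Gamma^{7/2}-0.4044\,\Gamma^5-3.4737\,\Gamma^{13/2}\ln\Gamma+(2.15+116.9\,b)\Gamma^{13/2}+\dots\label{Delta}
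\end{equation}

\section{Analysis of the published data}\label{data}

\subsection{Connection with HNC calculations}

Equation~(\ref{phihnc}) contains no unknown constant, so the eight-digit HNC energies of Ref.~\cite{CG} test it directly (Table~\ref{test}). If the coefficients are right, the remainder divided by $3\e^6/2\Gamma$ should vary only logarithmically with $\Gamma$. It does vary slowly. If the $\Gamma^6$ coefficient is shifted to agree with $p_7=0.0676$, the same ratio grows roughly as $\e^{-2}$ when $\Gamma$ decreases.

\begin{table}
\caption{\label{test}$-\beta u_\HNC/\Gamma$ from Eq.~(\ref{phihnc}) and from the numerical solution of Ref.~\cite{CG}. The last two columns give the numerical value minus the $\e^5$ series, divided by $3\e^6/2\Gamma$.}
\begin{tabular}{|c|c|c|c|c|r|r|}
\hline
$\Gamma$ & through $\e^3$ & through $\e^4$ & through $\e^5$ & numerical & new $p_7$ & former $p_7$\\\hline
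0.1 & 0.2567656 & 0.2568083 & 0.2568807 & 0.2568855 & 11.8 & $-435$\\
0.2 & 0.341198 & 0.338636 & 0.341377 & 0.342389 & 9.8 & $-46$\\
0.3 & 0.395770 & 0.364350 & 0.378137 & 0.398377 & 7.6 & $-8.9$\\\hline
\end{tabular}
\end{table}

At $\Gamma=0.1$ the remainder is $5\times10^{-6}$, against $1.1\times10^{-4}$ for both earlier expansions \cite{CG}. The table also shows that the truncated series should not be used much beyond this coupling.

The known bridge coefficients suggest $|b|\lesssim0.1$, although we have not proved it. With this assumption and a remainder of the size seen in Table~\ref{test},
\[
-\beta u/\Gamma=0.1877348\quad\text{at }\Gamma=0.05,
\]
to about $10^{-7}$. At $\Gamma=0.1$ it is better to add $\Delta$ to the numerical HNC value. This gives $0.256890$, to a few units in $10^{-6}$. The MC values of Ref.~\cite{DL} are $0.18774(30)$ and $0.256975(35)$; the second lies $2.4$ standard deviations above ours.

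\subsection{Resummation for $0\le\Gamma\le1$ and MC data}

This subsection is an extrapolation and is not part of the derivation above. The simplest Pad\'e approximant to the first two terms of Eq.~(\ref{Delta}) gives the equation of state
\begin{equation}
\frac{\beta u}\Gamma\simeq\frac{\beta u_\HNC}\Gamma-\Delta_P,\qquad
\Delta_P=\frac{0.021178\,\Gamma^{7/2}}{1+19.09\,\Gamma^{3/2}},\label{pade}
\end{equation}
where $u_\HNC$ may be taken from Ref.~\cite{CG}. No MC input is used. At $\Gamma=1$ it predicts $\Delta_P=1.05\times10^{-3}$, while the two independent simulations give $0.95(2)\times10^{-3}$ \cite{CG} and $0.96(2)\times10^{-3}$ \cite{DL}.

At $\Gamma=0.5$ it predicts $2.4\times10^{-4}$, whereas Ref.~\cite{CG} found HNC and MC to agree closely there. The finite size data of that work suggest that this agreement is accidental. At $\Gamma=0.1$ and $0.2$, HNC is accurate enough to stand for the thermodynamic limit. The quantity $\Gamma N^{2/3}(\beta u_N-\beta u_\HNC)$, which should then tend to a constant, takes the following values:
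\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$N$ & 1600 & 3200 & 6400 & 12800 & 25600 & 51200\\\hline
$\Gamma=0.1$ & 0.065 & 0.094 & 0.128 & 0.162 & 0.196 & 0.230\\
$\Gamma=0.2$ & 0.119 & 0.153 & 0.189 & 0.222 & 0.256 & 0.284\\\hline
\end{tabular}
\end{center}
It grows by about $0.033$ per doubling of $N$ at both couplings. The data for $\beta u_N/\Gamma$ thus behave as if they contained a term in $\Gamma^{-2}N^{-2/3}\ln N$. A problem with these runs at $\Gamma=0.1$ was already suspected in Ref.~\cite{DL}.

Such a term biases a polynomial extrapolation in $N^{-2/3}$ by an amount proportional to $\Gamma^{-2}$. Calibrated at $\Gamma=0.1$, the bias is $5.7\times10^{-5}/\Gamma^2$. This estimate is rough, because the range of $N$ fitted in Ref.~\cite{CG} varies with $\Gamma$. Once the bias is removed, the MC data follow Eq.~(\ref{pade}) to within $8\times10^{-5}$ for $0.4\le\Gamma\le1$ (Table~\ref{mc}).

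\begin{table}
\caption{\label{mc}The equation of state (\ref{pade}) and the quadratic MC extrapolations of Ref.~\cite{CG}. The last three columns are in units of $10^{-5}$.}
\begin{tabular}{|c|c|r|r|r|}
\hline
$\Gamma$ & $-\beta u/\Gamma$ & $\Delta_P$ & $\Delta_{\rm MC}$ & $\Delta_{\rm MC}+5.7/\Gamma^2$\\\hline
0.1 & 0.25689 & 0.4 & $-572(34)$ & calibration\\
0.2 & 0.34242 & 2.8 & $-128(17)$ & $15(17)$\\
0.3 & 0.39845 & 7.6 & $-68(6)$ & $-5(6)$\\
0.4 & 0.43983 & 15 & $-15(5)$ & $20(5)$\\
0.5 & 0.47233 & 24 & $9(4)$ & $32(4)$\\
0.6 & 0.49887 & 36 & $21(2)$ & $37(2)$\\
0.7 & 0.52114 & 50 & $42(2)$ & $54(2)$\\
0.8 & 0.54023 & 66 & $61(2)$ & $70(2)$\\
0.9 & 0.55685 & 85 & $80(3)$ & $87(3)$\\
1.0 & 0.57151 & 105 & $95(2)$ & $100(2)$\\\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{concl}

The following results are derived from the cluster expansion.
\begin{itemize}
\item The order $\Gamma^6$ is given by Ortner's $p_5$ and $p_6$ together with $p_7=18.149$.
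\item At order $\Gamma^{15/2}$, the coefficients $p_8$ and $p_9$ are known in closed form, and $p_{10}$ is known up to the bridge constant $b$. The HNC energy is known completely through this order.
\item HNC departs from the exact energy at order $\Gamma^{9/2}$, by the amount given in Eq.~(\ref{Delta}).
\end{itemize}
The following precisions on $\beta u/\Gamma$ are estimates.
\begin{itemize}
\item For $\Gamma\le0.05$, the series (\ref{series}) with $b=0$ is good to about $10^{-7}$.
\item For $\Gamma\le0.1$, HNC corrected by $\Delta$ is good to a few units in $10^{-6}$.
\item HNC alone is good to $10^{-5}$ only for $\Gamma\lesssim0.14$. Its error at $\Gamma=0.5$ is $2$ to $3\times10^{-4}$.
\item For $0\le\Gamma\le1$, Eq.~(\ref{pade}) is good to about $10^{-4}$. A precision of $10^{-5}$ over the whole interval is not reached here, and would require new simulations between $\Gamma=0.2$ and $1$.
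\end{itemize}

\end{document}
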